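# Edge-state Ramsey interferometry as a probe of anyonic statistics in isolated quantum Hall systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum point contact (QPC) in an isolated Chern insulator turns edge currents into a probe of local flux, and it has been suggested that anyons could be detected in the same way. Here we carry out this extension for Laughlin states at filling $\nu=1/m$, within chiral Luttinger liquid theory. We first show that the stationary signal decays exponentially above the edge level spacing, at any QPC strength. We then introduce a Ramsey sequence in which the QPC is pulsed twice, half an edge revolution apart. A pinned anyon shifts the resulting fringe by exactly $2\pi/m$, to all orders in tunneling. Weak pulses give unit visibility at every temperature, and the anyon contrast has a lower bound independent of temperature and system size. We obtain the contrast exactly at $\nu=1/2$, where it reaches about $0.74$ particles, and the full high-temperature fringe for all $m\ge3$. The scheme needs no reservoirs, no control of the particle number and no motion of the pinned anyons.

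---

*Introduction—*Interferometers built from quantum point contacts (QPCs) give direct access to the braiding phase of fractional quantum Hall quasiparticles [1–4]. They operate with currents driven between reservoirs. Quantum simulators can now prepare small Laughlin states [5], but they are closed systems, and their temperature need not lie below the spacing of the edge levels.

Recently, Wang, Goldman and Eckardt showed that the edge currents of an isolated Chern insulator with one QPC measure the flux difference between its two halves [6]. They proposed an equilibrium scheme and a more robust quench scheme, both for free fermions, and left anyons as an outlook. Earlier, Cano *et al.* proposed to observe braiding in the microwave absorption of a closed droplet with a QPC [7]. That signal is of first order in tunneling. It is therefore proportional to the thermal average of the tunneling operator, which decays exponentially above the level spacing. Higher orders have since been studied at temperatures below that spacing [8]. Other proposals use mobile impurities bound to anyons [9] or ancilla spins coupled to the edge [10].

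In this work, we show that the geometry of Ref. [6] measures the anyonic phase at temperatures arbitrarily far above the level spacing, provided the QPC is pulsed. The two points facing each other across the constriction exchange places after half a revolution. Two pulses with this delay therefore address the same piece of the edge, with the enclosed anyons on opposite sides, and act as the beam splitters of a Ramsey sequence [11]. The resistance to thermal dephasing has the same origin as in equal-arm Mach–Zehnder interferometers, which have been analyzed for open systems with two QPCs [12–14]. Our results are analytical and hold within the edge theory defined next.

*Model—*We consider a Laughlin droplet of $N$ particles at filling $\nu=1/m$, $m\ge2$. It consists of two lobes, $L$ and $R$, related by a rotation through $\pi$. An edge excitation travels around one lobe in a time $\tau$, so the level spacing is $\omega_0=\pi/\tau$. We set $\hbar=k_B=1$.

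Let $D$ be the edge charge of $R$ minus that of $L$. The lobe-averaged edge currents obey $j_R-j_L=D/\tau$. Only the odd modes of the chiral Luttinger liquid [15] enter $D$:

$$
H_0=\sum_{k\ \rm odd}k\omega_0\,b_k^\dagger b_k,\qquad 
\Phi(t)\equiv\pi D(t)=\sum_{k\ \rm odd}2\sqrt{\frac{\nu}{k}}\,\big(b_ke^{-ik\omega_0t}+{\rm h.c.}\big).
\tag{1}
$$

The even modes decouple. Summing the Fourier series gives

$$
\Phi(t+\tau)=-\Phi(t),\qquad [\Phi(t),\Phi(t')]=-2\pi i\nu\quad(0<t-t'<\tau).
\tag{2}
$$

A quasiparticle crossing the QPC is described by $e^{2\pi iQ_R}$, where $Q_R$ is the total charge of the right lobe. This includes the standard Aharonov–Bohm and statistical phases [2]. We write $2Q_R=N+D+Q^{\rm b}$, with $Q^{\rm b}$ the difference of the bulk charges, and add a potential bias $V(t)$ between the lobes:

$$
H=H_0-\tfrac12V(t)D+\Gamma(t)\big(e^{i\theta}O+{\rm h.c.}\big),\qquad O=(\omega_0/2)^{\nu}:\!e^{i\Phi}\!:\,,
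\tag{3}
$$

$$
\theta=\pi N+\chi/2,\qquad \chi=2\pi Q^{\rm b}=\nu\,(\delta\phi+2\pi\Delta n).
\tag{4}
$$

Here $\delta\phi$ is the local flux difference, and $\Delta n=n_R-n_L$ is the difference in the number of pinned quasiparticles, with quasiholes counted negatively. The symmetry of the constriction makes $\Gamma$ real. Each anyon contributes the braiding phase $2\pi/m$ to $\chi$.

*Signals of a static QPC—*We first ask how the two schemes of Ref. [6] carry over. In thermal equilibrium at $V=0$, for every $m$, $\Gamma$ and $\theta$, we find

$$
|\langle j_R-j_L\rangle|\le5\nu T\,e^{-\pi\nu T\tau/2}\qquad(\pi\nu T\tau\ge3);
\tag{5}
$$

see End Matter B. No choice of QPC strength protects the stationary signal from temperature.

In the quench scheme one removes a bias and averages the imbalance over time. For free fermions the result grows with the bias [6]. At $\nu=1/2$ and $\delta\phi=0$, we find that the time average $\overline D$ vanishes for even $\Delta n$. For odd $\Delta n$ it obeys

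$$
|\overline D|\le\frac12\sqrt{\frac{2\pi\Gamma^2\tau}{1+2\pi\Gamma^2\tau}}
\tag{6}
$$

for every initial state (End Matter D). This plateau stays below half a particle however large the bias. A pinned anyon therefore does not act like a flux $\pi$ in the integer case, and a different protocol is needed to read off its phase.

*Two-pulse protocol—*The droplet is prepared at temperature $T$ and bias $V$, with $\Gamma=0$. The sequence has five steps.

1. At $t=0$, remove the bias and apply a short bias kick of area $\alpha_0=\int V(t)\,dt$. Draw $\alpha_0$ uniformly from $[0,2\pi m)$ in each run.
2. Switch on the QPC, with amplitude $\Gamma$, during a window $W\subset(0,\tau)$ of length $t_0\le\tau/2$.
3. At $t=\tau$, apply a bias kick of area $\alpha$.
4. Repeat the QPC pulse during $W+\tau$.
5. Measure $D$ at $t=2\tau$.

Without tunneling, $D$ returns to its initial value. We denote its mean change by $\delta D$.

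We work in the interaction picture of $H_0$ and write $D=D(0)$. Equation (2) gives $O(s+\tau)=O^\dagger(s)$ and $[D,O(s)]=-2\nu O(s)$ for $s\in W$. Define

$$
U(\vartheta)=\mathcal T\exp\Big[-i\Gamma\!\int_W\!ds\,\big(e^{i\vartheta}O(s)+{\rm h.c.}\big)\Big],\qquad P(\vartheta)=e^{-i\vartheta D/2\nu}.
$$

The commutator implies $U(\vartheta)=P(\vartheta)U(0)P(-\vartheta)$. The first pulse is $U(\theta)$ and the second is $U(-\theta)$. Since $D(\tau)=-D$, the kicks are $P(-\nu\alpha_0)$ and $P(\nu\alpha)$. The whole sequence is therefore

$$
U(-\theta)P(\nu\alpha)U(\theta)P(-\nu\alpha_0)=P(\theta+\nu\alpha)\,U(-2\theta-\nu\alpha)\,U(0)\,P(-\theta-\nu\alpha_0).
\tag{7}
$$

The leftmost factor commutes with the measurement. The operator $P(2\pi)$ commutes with $U$ and $D$, so the average over $\alpha_0$ removes $\theta$ from the rightmost factor. As $2\theta=\chi$ modulo $2\pi$, we obtain

$$
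\delta D=F(\varphi),\qquad \varphi=\nu\,(\alpha+\delta\phi+2\pi\Delta n).
\tag{8}
$$

The function $F$ is $2\pi$-periodic and does not depend on $N$, $\delta\phi$ or $\Delta n$. The same statement holds for the full distribution of $D$, for any pulse shape and any initial edge state.

Equation (8) is our first main result. One anyon translates the fringe by exactly $2\pi/m$, and the period $2\pi m$ in $\alpha$ gives the quasiparticle charge. The kick $\alpha$ serves as the reference phase, so no tunable flux is needed. It may be spread over the whole gap between the pulses. By Eq. (2), this only adds a $\Gamma$-independent offset to $D$.

*Visibility at finite temperature—*The shift is observable only if $F$ is not itself periodic under $2\pi/m$. Expanding in the dimensionless pulse strength $\kappa=\Gamma t_0^{1-\nu}$, we find

$$
F(\varphi)=-8\nu\sin(\pi\nu)\,I\,(1+\cos\varphi)+O(\kappa^4),
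\tag{9}
$$

$$
I=\Gamma^2\int_0^{t_0}\!\!\int_0^{t_0}ds\,ds'\,g(s-s')\sin(\nu V|s-s'|).
$$

The function $g$ is given in Eq. (A2). For $\tau\to\infty$ it becomes $[\pi T/\sinh(\pi T|u|)]^{2\nu}$. Weak pulses thus have unit visibility at every temperature, and their amplitude contains no factor that decays exponentially with $T\tau$.

For $m\ge3$, the series in $\kappa$ converges for all $\kappa$. The remainder in Eq. (9) is bounded uniformly in $T$, $\tau$, $V$ and $\varphi$ (End Matter C). Choose $t_0=\min(\tau/2,1/T)$, $\nu Vt_0=1$ and a sufficiently small fixed $\kappa$. Then the change of signal caused by one anyon satisfies

$$
F(2\pi/m)-F(0)\ge c_m>0,
\tag{10}
$$

where $c_m$ depends only on $m$. For $m=2$ the same bound follows from Eq. (11) below.

This is our second main result, to be compared with Eq. (5). The thermal variance of $D$ is at most $\nu T\tau/\pi$, apart from a zero-point term logarithmic in the spatial resolution. The number of runs needed to detect an anyon therefore grows only linearly with $T\tau$.

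*Fringes beyond weak tunneling—*At $\nu=1/2$, the filling realized in Ref. [5], the pulses can be solved by refermionization [16,17]. With $x=4\pi\Gamma^2t_0$, we obtain for all $\Gamma$, $T$, $V$ and $\tau$

$$
F(\pi)-F(0)=8\Gamma^2\int_0^{t_0}\!\!\int_0^{t_0}ds\,ds'\,e^{-x(t_0-s+s')/t_0}\,g(s-s')\sin\frac{V|s-s'|}{2}.
\tag{11}
$$

For $\tau\gg t_0\gg1/T$ this becomes $2xe^{-x}\tanh(V/4T)$. At $x=1$ and $V\gg T$, one anyon changes the imbalance by $2e^{-1}\approx0.74$ particles.

For $m\ge3$ we can sum all orders in the same high-temperature regime. We take $\tau\to\infty$ and then $Tt_0\to\infty$, keeping $V/T$ and $\gamma_\pm t_0$ fixed. Here $\gamma_\pm$ are the golden-rule tunneling rates, with $\gamma_-/\gamma_+=e^{-\nu V/T}$.

Let $q=e^{2\pi i/m}$. On states $|p\rangle$ with $p\in\mathbb Z_m$, define $X|p\rangle=|p+1\rangle$ and $Z|p\rangle=q^{-p}|p\rangle$. Let $\rho(s)$ evolve from $|0\rangle\langle0|$ according to

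$$
\dot\rho=-K\rho-\rho K^\dagger+\gamma_+J\rho J^\dagger+\gamma_-J^\dagger\rho J,
\tag{12}
$$

$$
J=Z+e^{-i\varphi}X,\qquad K=\gamma_+(1+e^{i\varphi}X^\dagger Z)+\gamma_-(1+e^{-i\varphi}XZ^\dagger).
$$

This is a Lindblad equation of cascaded type [18]. The fringe is $F=-2\nu\sum_{j=0}^{m-1}\mathcal N_j$, where

$$
\mathcal N_j=\int_0^{t_0}ds\,e^{-\Lambda_j(t_0-s)}\,{\rm Tr}\big[(\gamma_+J^\dagger X^jJ-\gamma_-JX^jJ^\dagger)\rho(s)\big]
\tag{13}
$$

and $\Lambda_j=\gamma_+(1-q^j)+\gamma_-(1-q^{-j})$; see End Matter E.

Adding an anyon multiplies $\mathcal N_j$ by $q^j$. The term $\mathcal N_0$, the only one that can grow with $t_0$, is therefore blind to anyons. All other terms obey $|\mathcal N_j|\le4/[1-\cos(2\pi j/m)]$. The reason is that each tunneling quasiparticle itself shifts the interference phase by $2\pi/m$, as in the Mach–Zehnder interferometer of Ref. [12]. The anyon signal is thus limited to the scale of one particle, and this scale is attained.

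For example, at $\nu=1/3$ and $V\gg T$, the fundamental harmonic of $F$ is $-\frac43{\rm Re}[a(y)e^{i\varphi}]$, with $y=\gamma_+t_0$ and

$$
a(y)=\frac{iq^2}{\sqrt3}\Big[\big(y+\tfrac13\big)e^{-(1-q)y}-\tfrac13e^{-2(1-q^2)y}\Big].
\tag{14}
$$

At $y=1/2$ its amplitude is about $0.29$ particles.

*Conclusions—*We have shown that one pulsed QPC measures the braiding phase of pinned Laughlin anyons through the edge currents of an isolated droplet. The fringe shift is exact and insensitive to particle-number fluctuations. Its contrast remains finite as $T\tau\to\infty$, where stationary currents vanish exponentially.

These results assume a linear edge dispersion, equal travel times around the lobes, and anyons that stay pinned away from the edge. They also require $T$, $V$ and $1/t_0$ to lie below the bulk gap. We have not quantified the corrections in small lattice systems. That question, and the extension to non-Abelian states, remain open.

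# End Matter

## A. Correlation functions

The initial state is a displaced thermal state of the oscillators (1). With $\mu=\nu V$, its mean is $\langle\Phi(s)\rangle=\mu(\tau/2-s)$ for $0<s<\tau$. The vacuum correlator is $\langle\Phi(u)\Phi(0)\rangle=-2\nu\ln[i\tan(\omega_0u/2)]$.

Write $O^{+}=O$ and $O^{-}=O^\dagger$, and call $\epsilon=\pm1$ the charge of $O^\epsilon$. The average over $\alpha_0$ retains only neutral products. For these, Gaussian averaging gives

$$
\langle O^{\epsilon_1}(s_1)\cdots O^{\epsilon_{2n}}(s_{2n})\rangle=\prod_je^{-i\mu\epsilon_js_j}\prod_{i<j}G(s_i-s_j)^{-\epsilon_i\epsilon_j}.
\tag{A1}
$$

Here $G(u)=e^{-i\pi\nu\,{\rm sgn}\,u}g(u)$ and

$$
g(u)=\Big|\frac{2}{\omega_0}\tan\frac{\omega_0u}{2}\Big|^{-2\nu}\exp\Big[-\sum_{k\ \rm odd}\frac{8\nu f_k}{k}(1-\cos k\omega_0u)\Big],
\tag{A2}
$$

with $f_k=(e^{k\omega_0/T}-1)^{-1}$. The total thermal factor in Eq. (A1) is

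$$
\exp\Big[-\sum_{k\ \rm odd}\frac{4\nu f_k}{k}\Big|\sum_j\epsilon_je^{ik\omega_0s_j}\Big|^2\Big]\le1.
\tag{A3}
$$

By Eq. (7), $F=\langle\mathcal U^\dagger[D,\mathcal U]\rangle$ with $\mathcal U=U(-\varphi)U(0)$. The commutator multiplies each term of the Dyson series of $\mathcal U$ by $-2\nu$ times its net charge.

## B. Stationary currents

We keep an ultraviolet cutoff, so that the QPC term is a multiple of $\cos(\Phi+\theta)$, and remove it at the end. The static susceptibility of $\Phi$ under $H_0$ is $\chi_0=\sum_{k\,\rm odd}8\nu/(k^2\omega_0)=\pi\nu\tau$.

A source $-h\Phi$ displaces $\Phi$ by $h\chi_0$. The partition function therefore obeys $\mathcal Z(h,\theta)=e^{h^2\chi_0/2T}\mathcal Z(0,\theta+h\chi_0)$, and

$$
\langle\Phi\rangle=\sigma^2\,\partial_\theta\ln\mathcal Z,\qquad\sigma^2=\pi\nu T\tau.
\tag{A4}
$$

In the imaginary-time path integral for $H_0$, $\Phi$ is a real Gaussian process. Its zero Matsubara component has variance $\sigma^2$ and is independent of the other components. Integrating those out first shows that $\mathcal Z(\theta)$ is the convolution of a positive periodic function with a Gaussian of variance $\sigma^2$. Its Fourier coefficients thus satisfy $|\mathcal Z_l|\le\mathcal Z_0z^{l^2}$, where $z=e^{-\sigma^2/2}$. For $\sigma^2\ge3$ we have $z<1/4$, and

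$$
|\partial_\theta\ln\mathcal Z|\le\frac{2\sum_{l\ge1}lz^{l^2}}{1-2\sum_{l\ge1}z^{l^2}}\le5z.
$$

Together with $j_R-j_L=\Phi/\pi\tau$, this proves Eq. (5).

## C. Weak pulses and convergence

*Second order.* The first-order term of $\mathcal U$ is $-i(A+A^\dagger)$, with $A=(1+e^{-i\varphi})\Gamma\int_WO(s)\,ds$. The neutral part of its second-order term commutes with $D$. Hence $F^{(2)}=-2\nu\langle[A^\dagger,A]\rangle$. Equation (A1) gives

$$
\langle[O^\dagger(u),O(0)]\rangle=-2i\sin(\pi\nu)\,{\rm sgn}(u)\,e^{i\mu u}g(u),
$$

and Eq. (9) follows.

*Higher orders.* Let $m\ge3$. We bound the series with a Cauchy determinant, a device familiar from the sine-Gordon model [19]. Put $y_j=\omega_0s_j/2$ and

$$
(x_j,x_j')=\begin{cases}(y_j,\;y_j+\pi/2),&\epsilon_j=+1,\\ (y_j+\pi/2,\;y_j),&\epsilon_j=-1.\end{cases}
$$

Cauchy's identity for the $2n\times2n$ matrix $M_{ij}=(\omega_0t_0/2)/\sin(x_i-x_j')$ reads

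$$
|\det M|=(\omega_0t_0/2)^{2n}\prod_{i<j}|\tan(y_i-y_j)|^{2\epsilon_i\epsilon_j}.
$$

By Eq. (A3), the modulus of Eq. (A1) is at most $t_0^{-2n\nu}|\det M|^\nu$. Since $t_0\le\tau/2$, we have $|M_{ii}|\le\pi/2$ and $|M_{ij}|\le\pi t_0/(2|s_i-s_j|)$ for $i\ne j$.

Take $r=2/5$, so that $\nu<r<1/2$. Then $|\det M|^r\le\sum_{\varpi}\prod_i|M_{i\varpi(i)}|^r$, where the sum runs over permutations. Average this over $W^{2n}$. A cycle of length $l\ge2$ gives the trace of the $l$th power of the kernel $(\pi/2|s-s'|)^r$ on $[0,1]$. This kernel is Hilbert–Schmidt, so the trace is at most $C_0^l$ for a numerical constant $C_0$. Fixed points obey the same bound. The average of $|\det M|^r$ is therefore at most $(2n)!\,C_0^{2n}$. By Jensen's inequality, the average of $|\det M|^\nu$ is at most $[(2n)!\,C_0^{2n}]^{\nu/r}$, with $\nu/r\le5/6$.

Each vertex has two possible charges and four possible positions (either pulse, in $\mathcal U$ or $\mathcal U^\dagger$). Time ordering supplies $1/(2n)!$, and the commutator with $D$ supplies at most $4n\nu$. Thus

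$$
|F^{(2n)}|\le4n\nu\,\frac{(C_1\kappa)^{2n}}{[(2n)!]^{1/6}},
\tag{A5}
$$

with a numerical constant $C_1$. This proves convergence and the uniform remainder in Eq. (9). The same estimate, with $(4n\nu)^2$ in place of $4n\nu$, bounds the second moment of $\mathcal U^\dagger D\,\mathcal U-D$. The pulses therefore add only a bounded amount to the standard deviation of $D$.

*Lower bound.* Let $|u|\le t_0=\min(\tau/2,1/T)$. We use $\tan y\le4y/\pi$ for $0\le y\le\pi/4$, together with $1-\cos y\le y^2/2$ and $\sum_kk\omega_0^2f_k\le\pi^2T^2/6$. Equation (A2) then gives

$$
g(u)\ge(\pi/4|u|)^{2\nu}e^{-2\pi^2\nu/3}.
$$

For $\mu t_0=1$ it follows that $I\ge c\kappa^2$, with $c>0$ depending only on $m$. Combining this with Eqs. (9) and (A5) proves Eq. (10) for $m\ge3$. For $m=2$, the right-hand side of Eq. (11) is at least $8e^{-2x}I$, with $x=4\pi\kappa^2$.

## D. Solution at $\nu=1/2$

At $\nu=1/2$, the operator $O(s)/\sqrt{2\pi}=(\eta_1+i\eta_2)/\sqrt2$ is a fermion field on $(0,\tau)$, with $\{\eta_a(s),\eta_b(s')\}=\delta_{ab}\delta(s-s')$. The difference $D-i\int\eta_1\eta_2\,ds$ commutes with this field and is odd under $\Phi\to-\Phi$. It therefore vanishes. The QPC term is $\lambda(\eta_1\cos\theta-\eta_2\sin\theta)$, with $\lambda=2\sqrt\pi\,\Gamma$.

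Following Refs. [16,17], we make this term quadratic by replacing $\eta_a$ with $i\zeta\eta_a$. Here $\zeta$ is an auxiliary Majorana operator with $\zeta^2=1$, and the replacement leaves all bilinears unchanged. The field at the contact is the mean of its incoming and outgoing values. The coupled component then obeys

$$
\dot\zeta=2\lambda\eta_{\rm in}-\lambda^2\zeta,\qquad\eta_{\rm out}=\eta_{\rm in}-\lambda\zeta.
\tag{A6}
$$

*Pulsed QPC.* Measure $s$ from the start of the window, and let $(\cdot,\cdot)$ denote integration over $W$. Define $u(s)=\lambda e^{-\lambda^2s}$ and $w(s)=u(t_0-s)$. By Eq. (A6), the first pulse maps

$$
\eta_1\to S\eta_1-u\zeta,\qquad\zeta\to e^{-x}\zeta+2(w,\eta_1),
$$

where $S$ is a linear map that is even in $\lambda$. For $\varphi=0$ or $\pi$, the second pulse is the same with $\lambda\to\pm\lambda$. The field $\eta_2$ is unchanged, and

$$
\eta_1\to S(S\eta_1-u\zeta)\mp u\,[e^{-x}\zeta+2(w,\eta_1)].
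$$

Correlations between $\zeta$ and $\eta_a$ represent terms linear in $O$, which vanish on averaging over $\alpha_0$. Hence $F(\pi)-F(0)=4i\langle(w,\eta_1)(u,\eta_2)\rangle$. Equation (A1) gives

$$
i\langle\eta_1(s)\eta_2(s')\rangle=\frac{1}{2\pi}\,g(s-s')\sin(\mu|s-s'|),
$$

which proves Eq. (11). The high-temperature form follows from $\int du\,g(u)\sin(\mu|u|)=\pi\tanh(\mu/2T)$ at $\tau=\infty$.

*Static QPC.* Since $O(s+\tau)=O^\dagger(s)$, the field $\eta_1$ is periodic and $\eta_2$ is antiperiodic. At $\delta\phi=0$, the QPC couples to $\eta_1$ for even $\Delta n$ and to $\eta_2$ for odd $\Delta n$.

By Eq. (A6), the frequencies of the coupled field solve

$$
e^{-i\varepsilon\tau}=\pm\frac{\varepsilon-i\lambda^2}{\varepsilon+i\lambda^2},
$$

with the upper sign for even $\Delta n$. Those of the free field solve $e^{-i\varepsilon\tau}=\mp1$. Only common frequencies survive the time average of $i\int\eta_1\eta_2\,ds$. A common frequency requires $\varepsilon=0$, which occurs only for odd $\Delta n$.

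In that case the zero mode of the coupled field has constant $\eta_2$ and $|\zeta/\eta_2|=2/|\lambda|$. Its weight on the edge is $\lambda^2\tau/(\lambda^2\tau+2)$. Writing the two zero modes as $\xi_{1,2}$, with $\xi_a^2=1$, we obtain

$$
\overline D=\frac12\sqrt{\frac{\lambda^2\tau}{\lambda^2\tau+2}}\;i\xi_1\xi_2,
$$

which proves Eq. (6).

## E. High-temperature limit

*Reduction to pairs.* Let $m\ge3$. Equation (A5) allows us to take $\tau\to\infty$ term by term. By Cauchy's identity, the modulus of Eq. (A1) is then

$$
\Big|\det\frac{\pi T}{\sinh\pi T(s_i-s_j')}\Big|^{2\nu}\le\sum_\varpi\prod_{i=1}^ng(s_i-s'_{\varpi(i)}),
\tag{A7}
$$

where $s_i$ and $s_j'$ are the times of the positive and negative charges. It follows that $|F^{(2n)}|\le4n\nu\,(16\Gamma^2t_0\int g\,du)^n/n!$. This bound stays fixed in our limit, because $\int g\,du\propto T^{2\nu-1}$ and the rates

$$
\gamma_\pm=\Gamma^2\int du\,e^{\pm i\mu u}G(u)
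$$

scale as $\Gamma^2T^{2\nu-1}$. We may therefore also take $Tt_0\to\infty$ term by term.

In this limit the right-hand side of Eq. (A7) concentrates on $n$ neutral pairs of size $O(1/T)$, separated by much more than $1/T$. At such separations $\ln g(u)$ is linear in $|u|$, so the moduli of the factors between different pairs cancel. Only their phases remain.

*Phases.* Label the four segments of $\mathcal U^\dagger\mathcal U$, from right to left, by $1,2,3,4$. Segments 1 and 4 belong to the first pulse, and segments 2 and 3 to the second. We add pairs in order of increasing $s$.

By Eq. (A1), a new charge $\epsilon$ acquires the phase $e^{i\pi\nu\epsilon\epsilon'}$ from an earlier charge $\epsilon'$. It acquires an extra factor $q^{-\epsilon\epsilon'}$ if it stands to the right of that charge. The first factor cancels by neutrality.

Let $c_r$ be the charge already present on segment $r$. Segments 1 and 2 are time ordered, while 3 and 4 are anti-time ordered. The extra factor is therefore $q^{-\epsilon h}$, with

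$$
h=c_2+c_3+c_4,\quad c_3+c_4,\quad c_3+c_4,\quad c_4
$$

on segments $1,2,3,4$, respectively. The common part $c_3+c_4$ cancels within each pair. This leaves $q^{-\epsilon c_2}$ on segment 1, $q^{\epsilon c_3}$ on segment 4, and no phase elsewhere.

It thus suffices to record $p=c_2$ and $p'=-c_3$ modulo $m$. Let $\rho_{pp'}(s)$ be the total weight of the configurations built up to time $s$. An operator $O$ on segment 1 or 2 multiplies $\rho$ from the left by $Z$ or $e^{-i\varphi}X$, respectively, and $O^\dagger$ multiplies it by their adjoints. On segments 4 and 3 the same matrices act from the right.

*Sum over pairs.* Integrating over the size of a pair gives three types of terms.

- Pairs with one member in $\mathcal U$ and one in $\mathcal U^\dagger$ give $\gamma_+J\rho J^\dagger+\gamma_-J^\dagger\rho J$.
- Pairs shared between segments 1 and 2 give $-(\gamma_+e^{i\varphi}X^\dagger Z+\gamma_-e^{-i\varphi}XZ^\dagger)\rho$. Segments 3 and 4 give the adjoint.
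- Pairs within a single segment give $-2(\gamma_++\gamma_-)\rho$ in total. Their imaginary parts cancel between $\mathcal U$ and $\mathcal U^\dagger$.

The sum is Eq. (12). It has Lindblad form because $K+K^\dagger=\gamma_+J^\dagger J+\gamma_-JJ^\dagger$.

At $s=t_0$ all values of $p$ and $p'$ are summed, which gives $\sum_j{\rm Tr}(X^j\rho)$. Only pairs of the first type change the net charge of $\mathcal U$, by $+1$ for $\gamma_+$ and $-1$ for $\gamma_-$. Finally, $XZ=qZX$ shows that $X^j$ is an eigenoperator of the adjoint of Eq. (12), with eigenvalue $-\Lambda_j$. Inserting the charge-counting term at time $s$ and propagating $X^j$ back from $t_0$ yields Eq. (13).

The identity $ZJ(\varphi)Z^\dagger=J(\varphi+2\pi/m)$, and the same identity for $K$, give $\mathcal N_j(\varphi+2\pi/m)=q^j\mathcal N_j(\varphi)$. The bound on $\mathcal N_j$ for $j\ne0$ follows from $\|J\|\le2$ and ${\rm Re}\,\Lambda_j=(\gamma_++\gamma_-)[1-\cos(2\pi j/m)]$.

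*Filling $1/3$.* Set $\gamma_-=0$ and measure time in units of $1/\gamma_+$. The harmonic $e^{i\varphi}$ can arise only from $j=1$. We have $\langle X\rangle=0$ at all times, and

$$
J^\dagger XJ=(1+q)X+e^{i\varphi}Z+q^2e^{-i\varphi}X^2Z^2.
$$

Equation (12) closes on $v_1=\langle Z\rangle$ and $v_2=e^{i\varphi}\langle X^2Z^2\rangle$:

$$
\dot v_1=(q^2-1)v_1+(1-q)v_2,\qquad\dot v_2=-(1-q)v_1-3v_2,
$$

with $v_1(0)=1$ and $v_2(0)=0$. Both functions are independent of $\varphi$, so $v_2$ contributes only to the harmonic $e^{-2i\varphi}$. The solution for $v_1$ is

$$
v_1(s)=\frac{i}{\sqrt3}\big[q^2e^{-(1-q)s}-q\,e^{-2(1-q^2)s}\big].
$$

The integral $a(y)=\int_0^ye^{-(1-q)(y-s)}v_1(s)\,ds$ gives Eq. (14).

As an independent check, setting $m=2$ in Eqs. (12) and (13) gives $\mathcal N_1=2(\gamma_+-\gamma_-)t_0\,e^{-2(\gamma_++\gamma_-)t_0}\cos\varphi$. Since $2(\gamma_++\gamma_-)t_0=x$ at this filling, this reproduces the high-temperature form of Eq. (11).
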